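# Short proofs of the weak Sylvester theorem and the relative square-root bound of Grubišić and Veselić

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grubišić and Veselić solved the weak Sylvester equation $A^{1/2}TM^{-1/2}-A^{-1/2}TM^{1/2}=F$ for unbounded $A$. They also obtained relative perturbation bounds for spectral subspaces and square roots. We give short, self-contained proofs of these results in their full generality. A change of test vectors turns the weak equation into a bounded one, which a geometric series solves. The subspace bound follows from one choice of test vector. The square-root bound needs no Sylvester equation, because a polar decomposition computes both of its sides exactly. The proofs also remove unnecessary hypotheses and give the optimal square-root bound for every size of perturbation.

## 1. Results and previous work

Hilbert spaces are complex and nonzero, and need not be separable. We write $E_H$ for the spectral measure of a selfadjoint operator $H$. We call $H$ *positive* if it is nonnegative and injective, and *positive definite* if in addition $H^{-1}$ is bounded. The form of a nonnegative $H$ is $h(\phi,\psi)=(H^{1/2}\phi,H^{1/2}\psi)$ on $\mathcal D(H^{1/2})$, and $h[\phi]=h(\phi,\phi)$.

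A *symmetric norm* is a complete norm $|||\cdot|||$ on a space $\mathcal S$ of bounded operators, with the following property. For $Z\in\mathcal S$ and bounded $L,R$, we have $LZR\in\mathcal S$ and
$$\|Z\|\le|||Z|||,\qquad |||LZR|||\le\|L\|\;|||Z|||\;\|R\|.$$

### 1.1 The theorems

The central result of Grubišić and Veselić is [GV, Theorem 2.1]. We state it together with the estimates of their Theorems 2.2 and 2.8. All numbering refers to the arXiv version.

**Theorem 1 (weak Sylvester equation).** *Let $A$ and $M$ be positive definite operators in $\mathcal H_A$ and $\mathcal H_M$, with $M$ bounded and*
$$\mu:=\|M\|<D:=\|A^{-1}\|^{-1}.$$
*Let $F:\mathcal H_M\to\mathcal H_A$ be bounded.*

*(a) There is exactly one bounded $T:\mathcal H_M\to\mathcal H_A$ such that*
$$(A^{1/2}v,TM^{-1/2}u)-(A^{-1/2}v,TM^{1/2}u)=(v,Fu)\tag{1}$$
*for all $v\in\mathcal D(A^{1/2})$ and $u\in\mathcal H_M$.*

*(b) For every symmetric norm, including the operator norm, $F\in\mathcal S$ implies $T\in\mathcal S$ and*
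$$|||T|||\le\frac{\sqrt{D\mu}}{D-\mu}\;|||F|||.$$

*(c) For every $d\in(\mu,D)$ and all $v,u$ as in (a),*
$$(v,Tu)=-\frac1{2\pi}\int_{-\infty}^{\infty}\big(A^{1/2}v,\,(A-d-i\zeta)^{-1}F(M-d-i\zeta)^{-1}M^{1/2}u\big)\,d\zeta .$$

The $d$-dependent bound in [GV, Theorem 2.2] follows from (b), since $2\sqrt{(D-d)(d-\mu)}\le D-\mu$.

The other two principal results of [GV] concern nonnegative selfadjoint operators $H$ and $M$ in one Hilbert space. Both may now be unbounded. Their closeness is measured by the condition that their forms have a common domain, on which
$$|h(\phi,\psi)-m(\phi,\psi)|\le\eta\sqrt{h[\phi]\,m[\psi]}.\tag{2}$$
Since the forms are Hermitian, this condition is symmetric in $H$ and $M$.

**Theorem 2 (spectral subspaces; contains [GV, Theorem 3.2]).** *Assume (2), let $0\le D_1<D_2$, and put $\beta=\eta\sqrt{D_1D_2}/(D_2-D_1)$. Then*
$$\big\|E_H[D_2,\infty)\,E_M[0,D_1]\big\|\le\beta .\tag{3}$$
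*If neither operator has spectrum in $(D_1,D_2)$, then $\|E_H[0,D_1]-E_M[0,D_1]\|\le\beta$.*

For positive operators $a,b$, write $a\sim b$ if $\mathcal D(a)=\mathcal D(b)$ and there is $\kappa\ge1$ with
$$\kappa^{-1}\|au\|\le\|bu\|\le\kappa\|au\|\qquad(u\in\mathcal D(a)).$$
Let $\kappa(a,b)$ be the least such $\kappa$.

**Theorem 3 (square roots; contains [GV, Theorem 5.1]).** *Let $H,M$ be positive, with $H^{1/2}\sim M^{1/2}$. Then $H^{1/4}\sim M^{1/4}$. For $p=\pm\frac12,\pm\frac14$, the operators $M^pH^{-p}$ and $H^pM^{-p}$ are densely defined and bounded. The operators*
$$S=\overline{M^{1/2}H^{-1/2}}-\overline{M^{-1/2}H^{1/2}},\qquad X=\overline{M^{1/4}H^{-1/4}}-\overline{M^{-1/4}H^{1/4}}$$
*satisfy*
$$\|X\|\le\frac{\|S\|}{\sqrt{2+\sqrt{4+\|S\|^2}}}\le\frac12\|S\|.\tag{4}$$
*For every value of $\|S\|$, there are pairs with equality in the first inequality.*

### 1.2 Previous proofs

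The subspace theory for bounded residuals is due to Davis and Kahan [DK]. For matrices, (1) is the structured Sylvester equation of Li [L2], and Mathias [M] proved a first-order relative bound for the square root. In the generality above, the only proofs I know in the literature are those of [GV]. They run as follows.

- **Theorem 1.** Uniqueness is reduced by spectral cut-offs to the theory of the bounded Sylvester equation. For existence, $T$ is defined by the integral in (c). Two double spectral integrals show that it is bounded. A principal-value computation and a density argument show that it solves (1). Symmetric norms require a second cut-off argument, a theorem from [DK], and an extra hypothesis $(\mathcal P)$ on weak limits.
- **Theorem 2.** The bound is deduced from Theorem 1 and Kato's theorem on pairs of projections, under the assumption $\beta<1$.
- **Theorem 3.** Löwner's theorem is cited to obtain $H^{1/4}\sim M^{1/4}$. A second weak Sylvester equation is then derived for $X$. It is solved using two semigroups and integration by parts, and the resulting integral is estimated to give $\|X\|\le\frac12\|S\|$.

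Parts of these proofs can be replaced by citations. Theorem 1(a) can be derived from the Krein–Rosenblum contour-integral theorem (see [AMS, §3]). For bounded invertible operators, $\|X\|\le\frac12\|S\|$ can be derived from Heinz's inequality $2\|a^{1/2}Zb^{1/2}\|\le\|aZ+Zb\|$ [H]. In both cases the work moves into the cited theorem. We use neither.

### 1.3 What is new

The contribution is the following three reductions.

1. Equation (1) is *equivalent* to a fixed-point equation with bounded coefficients. Existence, uniqueness and all the norm bounds then follow in one step, with no cut-offs, integrals or density arguments. Hypothesis $(\mathcal P)$ is not needed. Formula (c) becomes a consequence, on which nothing else depends.
2. Theorem 2 follows directly from (2). It needs neither $\beta<1$ nor any definiteness assumption.
3. The norms $\|S\|$ and $\|X\|$ are explicit functions of the equivalence constants $\kappa$. Thus Löwner's theorem, a preliminary step in [GV], already gives the whole of Theorem 3. It also gives the sharper first inequality in (4), which I have not found in the literature.

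The tools are classical. The geometric series for the ordinary Sylvester equation is in [B, §VII.2] and [BR]. The absorption step in Section 3 is the one behind the $\sin\Theta$ theorem of [DK]. The quantity $\|B^*-B^{-1}\|$, which appears in adjoint form in Lemma 4, is familiar from multiplicative perturbation theory for matrices [L1, LM]. Lemma 5 is the square-root case of the Löwner–Heinz theorem [Lö, H]. We prove it by the standard spectral-radius argument (cf. Pedersen [P]).

The proofs below use only the spectral theorem, elementary facts about bounded and closed operators, and, for Theorem 1(c), Cauchy's theorem. Sections 2, 3 and 4 are independent. We do not treat the variants in [GV] for other spectral configurations, or the numerical application.

## 2. Proof of Theorem 1

**(a) and (b).** The maps $A^{-1/2}:\mathcal H_A\to\mathcal D(A^{1/2})$ and $M^{1/2}:\mathcal H_M\to\mathcal H_M$ are bijections. So we may substitute $v=A^{-1/2}y$ and $u=M^{1/2}x$ in (1), with $x,y$ arbitrary. This shows that (1) is equivalent to
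$$T-A^{-1}TM=A^{-1/2}FM^{1/2}.$$
On the Banach space of bounded operators, the map $T\mapsto A^{-1}TM$ has norm at most $q:=\mu/D<1$. Hence there is exactly one solution, given by the Neumann series
$$T=\sum_{k=0}^\infty A^{-k-1/2}FM^{k+1/2}.\tag{5}$$
If $F\in\mathcal S$, the $k$-th term has symmetric norm at most $q^{k+1/2}|||F|||$. So the series converges in $\mathcal S$, necessarily to $T$, and
$$|||T|||\le\frac{\sqrt q}{1-q}\,|||F|||=\frac{\sqrt{D\mu}}{D-\mu}\,|||F|||.$$

**(c).** The function $G(z)=(A-z)^{-1}F(z-M)^{-1}$ is holomorphic off $[0,\mu]\cup[D,\infty)$. For $\operatorname{Re}z\le d$ and $|z|>\mu$,
$$\|G(z)\|\le\frac{\|F\|}{|z-D|\,(|z|-\mu)}=O(|z|^{-2}).$$
Close the line $\operatorname{Re}z=d$ by large semicircles to the left. By Cauchy's theorem, we may then replace the line by a positively oriented circle $|z|=r$ with $\mu<r<d$. On that circle
$$G(z)=\sum_{j,k\ge0}z^{j-k-1}A^{-j-1}FM^k,$$
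with absolute and uniform convergence. Only the terms with $j=k$ contribute to the integral, so by (5)
$$\frac1{2\pi}\int_{-\infty}^\infty G(d+i\zeta)\,d\zeta=\frac1{2\pi i}\oint_{|z|=r}G(z)\,dz=\sum_{k\ge0}A^{-k-1}FM^k=A^{-1/2}TM^{-1/2}.$$
Apply this to $M^{1/2}u$ and take the inner product with $A^{1/2}v$. ∎

## 3. Proof of Theorem 2

Let $\mathcal V$ and $\mathcal U$ be the ranges of $E_H[D_2,\infty)$ and $E_M[0,D_1]$. The left side $s$ of (3) is the supremum of $|(v,u)|$ over $v\in\mathcal V$ and $u\in\mathcal U$ of norm at most $1$. Fix such $v$ and $u$. By the spectral theorem:

- $v=H\phi$ for some $\phi\in\mathcal V\cap\mathcal D(H)$ with $\|\phi\|\le1/D_2$ and $h[\phi]\le 1/D_2$;
- $u\in\mathcal D(M)$ and $Mu\in\mathcal U$, with $\|Mu\|\le D_1$ and $m[u]\le D_1$.

Since $h(\phi,u)=(v,u)$ and $m(\phi,u)=(\phi,Mu)$, condition (2) gives
$$|(v,u)|\le|(\phi,Mu)|+\eta\sqrt{h[\phi]\,m[u]}\le qs+\eta\sqrt q,\qquad q:=D_1/D_2 .$$
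Taking the supremum yields $s\le\eta\sqrt q/(1-q)=\beta$. This is (3).

Now suppose neither operator has spectrum in $(D_1,D_2)$. Put $P=E_M[0,D_1]$ and $Q=E_H[0,D_1]$. By (3) and symmetry, both $(I-Q)P$ and $Q(I-P)$ have norm at most $\beta$. Their ranges are orthogonal and their difference is $P-Q$. Hence
$$\|(P-Q)x\|^2=\|(I-Q)Px\|^2+\|Q(I-P)x\|^2\le\beta^2\big(\|Px\|^2+\|(I-P)x\|^2\big)=\beta^2\|x\|^2 .\qquad∎$$

**Remark.** Suppose $P$ and $Q$ have the same finite rank. Then $(I-Q)P$ and $Q(I-P)$ both have norm $\sqrt{1-\sigma^2}$, where $\sigma$ is the least singular value of the square matrix of inner products between orthonormal bases of the two ranges. So either one-sided estimate (3) bounds $\|P-Q\|$. This gives the minimum of two bounds displayed in the introduction of [GV].

## 4. Proof of Theorem 3

**Lemma 4.** *Let $a\sim b$ and $\kappa=\kappa(a,b)$. Then $ba^{-1}$, $ab^{-1}$, $a^{-1}b$ and $b^{-1}a$ are densely defined and bounded, and*
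$$\big\|\,\overline{ba^{-1}}-\overline{b^{-1}a}\,\big\|=\kappa-\kappa^{-1}.$$

*Proof.* The ranges of $a$ and $b$ are dense. So the map $au\mapsto bu$ extends to a bounded invertible operator $B=\overline{ba^{-1}}$. We have $B^{-1}=\overline{ab^{-1}}$ and $\max(\|B\|,\|B^{-1}\|)=\kappa$.

For $u,v\in\mathcal D(a)=\mathcal D(b)$,
$$(au,B^*v)=(bu,v)=(u,bv).$$
As $a$ is selfadjoint, $B^*v\in\mathcal D(a)$ and $aB^*v=bv$. Thus $a^{-1}b$ is defined on all of $\mathcal D(b)$ and has closure $B^*$. By symmetry, $\overline{b^{-1}a}=(B^{-1})^*$.

Write $B=U|B|$ with $U$ unitary. Then
$$B-(B^{-1})^*=U\big(|B|-|B|^{-1}\big).$$
The spectrum of $|B|$ lies in $[\kappa^{-1},\kappa]$ and contains at least one endpoint. Hence the norm of the right side is $\kappa-\kappa^{-1}$. ∎

The next lemma is the known fact that [GV] cite. We include a proof to keep the paper self-contained.

**Lemma 5 (Löwner, Heinz).** *If $a\sim b$, then $a^{1/2}\sim b^{1/2}$ and $\kappa(a^{1/2},b^{1/2})\le\kappa(a,b)^{1/2}$.*

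*Proof.* Put $\kappa=\kappa(a,b)$ and $E_n=E_a[1/n,n]$. The range of $E_n$ lies in $\mathcal D(a)=\mathcal D(b)$. Let $a_n$ and $b_n$ be the restrictions of $a$ and $E_nb$ to this range. Since $\|b_nu\|\le\kappa\|a_nu\|$, both are bounded and selfadjoint, and $\|b_na_n^{-1}\|\le\kappa$.

The selfadjoint operator $a_n^{-1/2}b_na_n^{-1/2}$ is similar to $b_na_n^{-1}$. Its norm equals its spectral radius, and so is at most $\kappa$. Therefore
$$\|b^{1/2}u\|^2\le\kappa\,\|a^{1/2}u\|^2\tag{6}$$
for $u$ in the range of $E_n$.

For $u\in\mathcal D(a^{1/2})$ we have $E_nu\to u$ and $a^{1/2}E_nu\to a^{1/2}u$. By (6), the sequence $b^{1/2}E_nu$ is Cauchy. Since $b^{1/2}$ is closed, $u$ lies in $\mathcal D(b^{1/2})$ and satisfies (6). Now exchange $a$ and $b$. ∎

*Proof of Theorem 3.* Put $\kappa=\kappa(H^{1/2},M^{1/2})$. By Lemma 5, $H^{1/4}\sim M^{1/4}$ with constant at most $\kappa^{1/2}$. Apply Lemma 4 to both pairs. It shows that all eight products are densely defined and bounded, that $\|S\|=\kappa-\kappa^{-1}$, and that
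$$\|X\|\le\kappa^{1/2}-\kappa^{-1/2}=\frac{\|S\|}{\kappa^{1/2}+\kappa^{-1/2}}\le\frac12\|S\|.$$
This is (4), because
$$(\kappa^{1/2}+\kappa^{-1/2})^2=2+\kappa+\kappa^{-1}=2+\sqrt{4+\|S\|^2}.$$
For $M=\kappa^2H$, with any $\kappa\ge1$, the first inequality is an equality. ∎

**The version for forms.** In [GV, §1 and Remark 5.2] the result is also stated as follows: condition (2) implies the same condition for the forms of $H^{1/2}$ and $M^{1/2}$, with $\eta/2$ in place of $\eta$.

To deduce this, take $\phi=\psi$ in (2). This shows that $H$ and $M$ have the same kernel, so we may restrict to its orthogonal complement. There the ratio $t=\sqrt{m[\phi]/h[\phi]}$ satisfies $|t-t^{-1}|\le\eta$ for every $\phi\ne0$. Hence $H^{1/2}\sim M^{1/2}$ and $\|S\|=\kappa-\kappa^{-1}\le\eta$, so $\|X\|\le\eta/2$. Finally, put $a=H^{1/4}$ and $b=M^{1/4}$, and let $B$ be as in Lemma 4. Then for $\phi,\psi\in\mathcal D(a)$,
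$$\big|(b\psi,b\phi)-(a\psi,a\phi)\big|=\big|(b\psi,Ba\phi)-(B^{-1}b\psi,a\phi)\big|=\big|(b\psi,Xa\phi)\big|\le\frac\eta2\,\|a\phi\|\,\|b\psi\|,$$
as required.
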